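\documentclass[paper,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,bm}
\renewcommand{\arraystretch}{1.3}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}\,}

\begin{document}

\title{Strong Couplings of $X(3872)$ \\ and an Upper Bound on $J/\psi$ Absorption in Hot Hadronic Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an upper bound on the rate at which a hot hadron gas converts a $J/\psi$ into open charm, either through the $X(3872)$ or in a non-resonant $S$-wave channel.
The bound holds in the zero-range effective theory, to all orders in the interaction of open charm with the gas, and depends on that interaction only through the free energy of a static charmed pair.
In the resonant case it covers both a compact and a molecular $X$, grows only as the square root of the drop in free energy, and cannot be lowered by more than $3.3\%$.
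With the couplings measured by LHCb, the $X$ removes less than $1\%$ of the $J/\psi$'s in $10$~fm$/c$ at $T=155$~MeV, even if the free energy of the pair falls to the $J/\psi$ mass.
\end{abstract}

\maketitle

\section{Introduction}

The LHCb collaboration has established that the $X(3872)$ is a $1^{++}$ state~\cite{LHCbJ}, and its line shape is now known well enough to extract its couplings~\cite{LHCb,Ji}. Whether it is compact or molecular is still debated~\cite{Ji,Nebbia}.

Brazzi, Grinstein, Piccinini, Polosa and Sabelli~\cite{Brazzi} used the decays of the $X$ to compute the reaction $J/\psi\,(\rho,\omega)\to X\to D\bar D^*$, which is part of the hadronic background to $J/\psi$ suppression in heavy ion collisions. They found that a $2^{-+}$ state would add about $15\%$ to the non-resonant absorption and that a $1^{++}$ state would be negligible. The second conclusion is the one that matters today. It rests on a model of the medium, in which the $X$ is a molecule tied to the $D\bar D^*$ threshold and the charmed mesons have Breit-Wigner distributions with the masses and widths of~\cite{Fuchs}.

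Later work has not removed this model dependence. The thermal width of the $X$ may reach tens of MeV~\cite{Cleven,Montana}, and calculations of the mass shifts differ by an order of magnitude~\cite{Montana,Braaten}; see~\cite{review} for a review. The broadening of $D$ mesons has also been argued to enhance dissociation strongly, by opening reactions below threshold~\cite{Burau,Ghosh}. Current transport calculations either fit the absorption amplitude to heavy ion data~\cite{Song} or take it from flavor $SU(4)$ models~\cite{Fu}. We know of no result which limits how much the medium can enhance the rate.

In this paper we derive such a limit. For the absorption of a vector meson $V$ through the $X$, at $T\geq130$~MeV, a simplified form of it is
\be
\label{headline}
R\leq 1.2\,\sqrt{\pi(1+x)}\;R_0,\qquad x=\frac{m_\psi+m_V-F}{T}\geq0 .
\ee
Here $R_0$ is an elementary function of $T$, fixed by one ratio of measured couplings, and $F$ is the lowest free energy of an open charm pair held at rest in the gas. Thermal widths, $D\leftrightarrow D^*$ transitions, vertex corrections and forces induced by the gas are all included. We also exhibit a medium which reaches $96.8\%$ of the precise form of the bound.

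The mathematical tools are known. They are the H\"older inequality for thermal traces~\cite{Simon,Jakel}, the domination of one semigroup by another~\cite{HSU}, and the use of a Euclidean correlator to bound a spectral integral~\cite{Davies,Lawrence}. Our basic inequality is a relative of the classical bound on quantum partition functions~\cite{Golden}. Static free energies have been used before, within potential models, to limit dissociation temperatures in the plasma~\cite{Mocsy}. What is new here is the bound on a reaction rate and the proof that it is nearly optimal.

In Section~\ref{sec:decays} we identify the couplings which are needed and take them from data. Section~\ref{sec:xsect} gives the rate with vacuum amplitudes. In Section~\ref{sec:medium} we state our assumptions on the medium, and in Section~\ref{sec:bound} we derive the bound. Section~\ref{sec:numbers} compares it with earlier estimates and with RHIC data. The longer derivations are in the Appendices.

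\section{$X$ decays}
\label{sec:decays}

\subsection{Effective interaction}

Near threshold the couplings of a $1^{++}$ state reduce to
\be
\label{hint}
H_{\rm int}=\int d^3R\;\bm X^\dagger\cdot\Big[\sum_{V=\rho^0,\omega}\lambda_V\,\frac{\bm\psi\times\bm V}{\sqrt2}-y\,(D\bar{\bm D}^*)\Big]+{\rm h.c.},
\ee
where $(D\bar{\bm D}^*)$ is the normalized isoscalar, $C$-even combination at zero separation. We call {\it doorways} the states into which a $J/\psi$ and a light meson convert directly, and denote their number by $d$. For the $X$, $d=3$.

Let $E$ be the center of mass energy, $M=3872$~MeV the $D^0\bar D^{*0}$ threshold, and $\mu=967$~MeV and $\mu_V=620$~MeV the reduced masses of $D\bar D^*$ and $\psi V$. Eq.~(\ref{hint}) leads to the Flatt\'e propagator $1/{\cal D}(E)$~\cite{Hanhart}, with
\be
\label{flatte}
{\cal D}(E)=E-M-E_f+\frac i2\big[g\,(k_1+k_2)+\Gamma_\rho(E)+\Gamma_\omega(E)\big],\qquad g=\frac{y^2\mu}{2\pi}.
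\ee
The momenta $k_{1,2}$ are those of the neutral and charged pairs. For a stable $V$,
\be
\label{gammaV}
\Gamma_V(E)=f_V\,q,\qquad q=\sqrt{2\mu_V(E-m_\psi-m_V)},\qquad f_V=\frac{\lambda_V^2\mu_V}{\pi},
\ee
and $\Gamma_V=0$ below threshold. For an unstable $V$ this is averaged over the mass distribution.

\subsection{Determination of the strong couplings}

The line shape hardly changes when $g$, $f_V$ and $E_f$ are rescaled together~\cite{Baru,LHCb}. Data therefore determine the ratios
\be
\eta_V=f_V/g,\qquad \gamma=-E_f/g .
\ee
The remaining scale encodes the structure of the $X$. At finite $g$ there is a compact core, while for $g\to\infty$ the field $\bm X$ is auxiliary and the $X$ is a zero-range molecule. Our bound will contain only $\eta_V$ and $\gamma$.

LHCb finds $g=0.108$, $f_\rho=1.8\times10^{-3}$ and $f_\omega=0.01$ at $E_f=-7.2$~MeV, with an uncertainty of about $50\%$ on $f_V$~\cite{LHCb}. The resulting ratios, which we use throughout, are in Table~\ref{tab:couplings} together with two checks.

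The first check uses the couplings of~\cite{Brazzi}. They give partial widths $g_{1\psi V}^2\,q/4\pi$ and $g_{1DD^*}^2k_1/8\pi M^2$, so that $\eta_V=2M^2g_{1\psi V}^2/g_{1DD^*}^2$.

The second is a rough estimate from the pole of~\cite{Ji}, which has a width of $250$~keV, a $16\%$ branching fraction to $J/\psi\,3\pi$, and binding momenta $\kappa_1=17.6$~MeV and $\kappa_2=127$~MeV. For $g\to\infty$ the partial width at the pole is $2\eta_\omega\bar q/[\mu(\kappa_1^{-1}+\kappa_2^{-1})]$. Here $\bar q\simeq26$~MeV is the real part of $q$ evaluated with the complex $\omega$ mass.

\begin{table}[h]
\begin{tabular}{||l|c|c|c||}
\hline
Input & $\eta_\omega$ & $\eta_\rho$ & $\gamma$ (MeV)\\ \hline
LHCb line shape~\cite{LHCb} & $0.093$ & $0.017$ & $67$\\ \hline
Couplings of~\cite{Brazzi} & $0.16$ & $0.024$ & --\\ \hline
Pole of~\cite{Ji} & $\simeq0.05$ & -- & --\\ \hline
\end{tabular}
\caption{Ratios of couplings of the $X(3872)$. The resonant rates below are linear in $\eta_V$.}
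\label{tab:couplings}
\end{table}

\section{A bound on $J/\psi$ absorption in hot hadronic matter}

\subsection{Cross-sections and thermal rates}
\label{sec:xsect}

Consider a thermally distributed $J/\psi$ which absorbs a light meson $h$, and let $\beta=1/T$. To second order in the transition amplitude the rate is (see Appendix~\ref{app:rate})
\be
\label{rate}
R=\frac d3\Big(\frac{M}{m_\psi}\Big)^{3/2}\int dE\;\Gamma_h(E)\,e^{-\beta(E-m_\psi)}\,\varrho_T(E).
\ee
Here $\Gamma_h$ is the partial width of a doorway into $\psi h$. The function $\varrho_T\geq0$ is the spectral density of a doorway in the gas, averaged over its momentum and its $d$ states.

In vacuum, neglecting the splitting of the thresholds, Eq.~(\ref{flatte}) gives $\varrho(E)\leq1/(\pi gk)$ in the continuum, with equality for $g\to\infty$ and $\gamma=0$. In this limit
\be
\sigma(\psi V\to D\bar D^*)=\frac{\pi}{3q^2}\,{\cal P},\qquad {\cal P}=2\pi\Gamma_V\varrho=2\eta_V\frac qk .
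\ee
Since $m_\psi+m_V\simeq M$, the conversion probability ${\cal P}=2\eta_V\sqrt{\mu_V/\mu}$ is constant. Eq.~(\ref{rate}) then gives our reference rate
\be
\label{R0}
R_0=\frac d3\,\eta_V\sqrt{\frac{\mu_V}{\mu}}\Big(\frac{M}{m_\psi}\Big)^{3/2}\,\frac T\pi\,e^{-m_V/T}.
\ee
Adding $\rho^0$ and $\omega$ we have ${\cal P}=0.18$. Higher orders in $\lambda_V$ would divide the vacuum rate by $(1+{\cal P}/4)^2=1.09$.

At $T=155$~MeV, $R_0=2.1\times10^{-4}$~fm$^{-1}$. The narrow pole alone, with the partial widths of~\cite{Ji}, gives $2.5\times10^{-6}$~fm$^{-1}$. The continuum can thus dominate by a large factor, and the narrowness of the $X$ does not by itself control the rate.

\subsection{Open charm mesons in the medium}
\label{sec:medium}

Let $\xi$ be a configuration of the open charm system. It is either a meson pair with center $\bm R$ and separation $\bm r$, or a core at $\bm R$. We write the Hamiltonian of this system and the gas as
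\be
\label{ham}
H=K+H(\xi)
\ee
and make three assumptions.
\begin{itemize}
\item[({\it i})] $K$ acts on the heavy particles only. It contains their non-relativistic kinetic energy, with total mass $M$ and reduced mass $\mu$, and the zero-range dynamics described by $g$ and $E_f$. If other spin-flavor channels interact, none is more attractive than that of the $X$, in the sense of Eq.~(\ref{domination}).
\item[({\it ii})] $H(\xi)$ contains the rest energies, the Hamiltonian $H_B$ of the gas, and the coupling of the heavy particles to the gas. This coupling may have any strength and any dependence on their positions, spins and flavors. It does not depend on their momenta, as at leading order in the heavy quark expansion.
\item[({\it iii})] The incoming $J/\psi$ and light meson are uncorrelated with the rest of the gas, and their conversion is treated at second order. This is the content of Eq.~(\ref{rate}).
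\end{itemize}
The gas itself is arbitrary and may be strongly interacting. We define the lowest static free energy per doorway, $F$, by
\be
\label{F}
e^{-\beta F}=\sup_\xi\frac{\Tr e^{-\beta H(\xi)}}{d\;\Tr e^{-\beta H_B}} .
\ee
The upper trace runs over the gas and over all spin-flavor states which can be reached from the doorways. Thus $F$ is an equilibrium quantity, and no analytic continuation is needed to compute it.

In Appendix~\ref{app:holder} we prove that, under ({\it i}) and ({\it ii}),
\be
\label{key}
\int dE\;e^{-\tau E}\varrho_T(E)\leq e^{-\tau F}\,c(\tau)\qquad{\rm for}\quad 0<\tau\leq\beta .
\ee
Here $c(\tau)$ is the Euclidean propagator of one doorway in vacuum, with a single threshold placed at zero energy. In words, no medium can increase the Euclidean correlator more than a rigid shift of the threshold to $F$ does.

For the $X$ we show in Appendix~\ref{app:vacuum} that, for every $g>0$ and $\gamma\geq0$,
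\be
\label{cres}
c(\tau)\leq\frac{\chi\big(\gamma\sqrt{\tau/2\mu}\,\big)}{g\sqrt{2\pi\mu\tau}},\qquad \chi(u)=1+\sqrt\pi\,u\,e^{u^2}(1+{\rm erf}\,u).
\ee
In a non-resonant channel $K$ is purely kinetic and the doorway is a pair at $\bm r=0$. Then $c(\tau)=(\mu/2\pi\tau)^{3/2}$, and $\Gamma_h$ is a width per unit pair density. Both cases have the form $c(\tau)\leq A\tau^{-\nu}$, with $\nu=1/2$ and $\nu=3/2$ respectively.

\subsection{The bound on the rate}
\label{sec:bound}

Suppose that $\Gamma_h$ is non-decreasing and grows at most as a power, and that above threshold $\ln\Gamma_h$ is smooth and concave. This is true of any threshold power law. Our main result is
\be
\label{main}
R\leq\frac d3\Big(\frac{M}{m_\psi}\Big)^{3/2}A\;\max_{E>F}\left\{\Big[\frac{e\,(E-F)}{\nu}\Big]^{\nu}\,\Gamma_h(E)\,e^{-\beta(E-m_\psi)}\right\}.
\ee
If $E_*$ is the position of the maximum, the factor $\chi$ in $A$ is evaluated at $\tau_*=\nu/(E_*-F)$.

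To prove it, note that stationarity at $E_*$ reads
\be
\frac{\Gamma_h'(E_*)}{\Gamma_h(E_*)}=\beta-\tau_* .
\ee
The left side is non-negative, so $0<\tau_*\leq\beta$ and Eq.~(\ref{key}) applies at $\tau_*$. A concave function lies below its tangents, hence for all $E$
\be
\label{tangent}
\Gamma_h(E)\leq\Gamma_h(E_*)\,e^{(\beta-\tau_*)(E-E_*)} .
\ee
Since $\varrho_T\geq0$, it follows that
\be
\int dE\,\Gamma_h\,e^{-\beta E}\varrho_T\leq\Gamma_h(E_*)\,e^{-(\beta-\tau_*)E_*}\int dE\,e^{-\tau_*E}\varrho_T
\leq\Gamma_h(E_*)\,e^{-\beta E_*}\,e^{\tau_*(E_*-F)}A\,\tau_*^{-\nu}.
\ee
Using $\tau_*(E_*-F)=\nu$ we obtain Eq.~(\ref{main}).

The constant in Eq.~(\ref{main}) is close to the best possible. For any $F$, $T$ and $\Gamma_h$, Appendix~\ref{app:optimal} gives a Hamiltonian of the form~(\ref{ham}) whose rate is at least the following fraction of the bound:
\be
\label{fractions}
\sqrt{\frac{8}{\pi e}}=0.968\quad(\nu=1/2,\ \gamma=0),\qquad\qquad \frac1{2\pi^2}\Big(\frac{6\pi}{e}\Big)^{3/2}=0.925\quad(\nu=3/2).
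\ee

{\bf The resonant case}. We insert Eqs.~(\ref{gammaV}) and~(\ref{cres}), and set $\epsilon=\beta(E-m_\psi-m_V)$ and $x=\beta(m_\psi+m_V-F)$. Eq.~(\ref{main}) becomes
\be
R\leq R_0\,\chi\,\sqrt{2\pi e}\;\max_\epsilon\sqrt{\epsilon(\epsilon+x)}\,e^{-\epsilon},
\ee
where $\epsilon>\max(0,-x)$. With $S=\sqrt{1+x^2}$, the maximum is at $\epsilon=(1-x+S)/2$, where $\epsilon(\epsilon+x)=(1+S)/2$. Therefore
\be
\label{resonant}
\boxed{\;R\leq R_0\,\sqrt{\pi(1+S)}\;e^{(x-S)/2}\;\chi\!\left(\frac{\gamma}{\sqrt{2\mu T(1+x+S)}}\right)\;}
\ee
The scale $g$ has dropped out, and with it the structure of the $X$.

For $x\geq0$ we have $(1+S)e^{-S}\leq(1+x)e^{-x}$, because $S\geq x$. Also $\chi<1.2$ for $\gamma=67$~MeV and $T\geq130$~MeV. This proves Eq.~(\ref{headline}).

The square root has a simple origin. The incoming particles supply energies within a few $T$ of their own threshold, so open charm states far below it are of no use. At best the medium can gather at $E_*$ the spectral weight available within about $E_*-F$ of the shifted threshold, and this weight grows as $\sqrt{E_*-F}$.

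{\bf The width of the vector meson}. Let the rest energy $m$ of $V$ have a normalized distribution $a(m)$, possibly modified by the medium. We take $a(m)$ independent of momentum and keep the kinetic mass fixed. Define $m_V$ through the thermal population,
\be
e^{-\beta m_V}=\int dm\,a(m)\,e^{-\beta m}.
\ee
For each $m$, Eq.~(\ref{tangent}) holds with an extra factor $e^{-s(m-m_V)}$, where $s=\beta-\tau_*$. Since $0\leq s/\beta\leq1$, Jensen's inequality gives
\be
\int dm\,a(m)\,e^{-s(m-m_V)}\leq\Big[\int dm\,a(m)\,e^{-\beta(m-m_V)}\Big]^{s/\beta}=1 .
\ee
Eq.~(\ref{resonant}) is therefore unchanged. The shape of the $\rho$ enters only through the number of $\rho$ mesons.

{\bf The non-resonant case}. As an example we take $J/\psi\,\pi\to D\bar D^*$ in $S$ wave. The amplitude is proportional to the pion energy. Neglecting the pion mass and the recoil, $\Gamma_\pi\propto(E-m_\psi)^3$.

Let $R_{\rm sharp}(F)$ be the rate for mesons of zero width with their threshold at $F$, and let $b=\beta(F-m_\psi)\geq0$. The corresponding density is $\varrho=2A\sqrt{(E-F)/\pi}$. The unknown coupling cancels in the ratio, and Eq.~(\ref{main}) gives
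\be
\frac{R}{R_{\rm sharp}(F)}\leq\Big(\frac{2e}3\Big)^{3/2}\,\frac{\max_{\epsilon>0}\,\epsilon^{3/2}(\epsilon+b)^3e^{-\epsilon}}{b^3+\frac92b^2+\frac{45}4b+\frac{105}8}.
\ee
At $T=155$~MeV the vacuum threshold corresponds to $b=5$. The maximum is then at $\epsilon=5/2$ and the right side is $1.09$. If $F$ is lower by $310$~MeV we have $b=3$, the maximum is at $\epsilon=3$, and the right side is $1.19$. In that case the rate is at most $3.3$ times its vacuum value.

At a given free energy, then, all widths and correlations together add at most $9\%$ and $19\%$ in these two cases. In this channel, spectral tails like those considered in~\cite{Burau} can produce a large enhancement only if they also produce a large increase in the equilibrium weight $e^{-\beta F}$.

\subsection{Comparison to earlier estimates and to RHIC data}
\label{sec:numbers}

For a pair of free non-strange mesons the ratio of traces in Eq.~(\ref{F}) is $(2e^{-\beta m_D}+6e^{-\beta m_{D^*}})^2$. With $m_D=1867$~MeV and $m_{D^*}=2009$~MeV, this lies between $46\,e^{-\beta M}$ and $48\,e^{-\beta M}$ for $130\leq T\leq170$~MeV. We allow the gas to mix all these states, and define the further drop $\Delta$ of the free energy by
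\be
e^{-\beta F}=\frac{48}{d}\,e^{-\beta(M-\Delta)},\qquad{\rm so\ that}\qquad x=\ln\frac{48}d+\frac\Delta T .
\ee
We have set $m_V=M-m_\psi=775$~MeV, which slightly overestimates the $\omega$ rate.

We do not compute $\Delta$. It includes mass shifts, conversion into other charmed hadrons, and any attraction mediated by light hadrons. For orientation, the shifts found in a pion gas are at most several tens of MeV per meson~\cite{Fuchs,Montana,Braaten}. Moreover the open charm pressure in lattice QCD agrees with that of a free gas of charmed hadrons with vacuum masses, once quark model states are included~\cite{lattice}. We show results for $\Delta=0$ and for $\Delta=300$~MeV, which multiplies the weight of the pair by seven at $T=155$~MeV.

Table~\ref{tab:rates} lists Eq.~(\ref{resonant}) for two sets of doorways. The first is the $X$ alone, with $d=3$ and $\eta=\eta_\rho+\eta_\omega=0.11$. The second contains every $S$-wave channel of $J/\psi\,\rho^{\pm,0}$ and $J/\psi\,\omega$. It requires in addition heavy quark spin symmetry and the OZI rule, which give $d=36$ and $\eta=\eta_\omega$ (see Appendix~\ref{app:mult}).

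\begin{table}[h]
\begin{tabular}{||c||c|c|c||c|c|c||c|c||}
\hline
 & \multicolumn{3}{c||}{$X$ channel} & \multicolumn{3}{c||}{all $S$ waves, $\rho+\omega$} & \multicolumn{2}{c||}{$\langle\rho\sigma\rangle_T$ of~\cite{Brazzi}}\\ \hline
$T$ (MeV) & $R_0$ & $\Delta=0$ & $\Delta=300$ MeV & $R_0$ & $\Delta=0$ & $\Delta=300$ MeV & via $2^{-+}$ & non-resonant $\rho+\omega$\\ \hline
$130$ & $0.067$ & $0.24$ & $0.30$ & $0.67$ & $1.4$ & $2.3$ & -- & --\\ \hline
$155$ & $0.21$ & $0.73$ & $0.90$ & $2.1$ & $4.2$ & $6.8$ & $5.2$ & $11$\\ \hline
$170$ & $0.35$ & $1.2$ & $1.5$ & $3.6$ & $7.2$ & $11$ & $8.7$ & $26$\\ \hline
\end{tabular}
\caption{Reference rates $R_0$ and upper bounds on $R$ for two values of $\Delta$, in units of $10^{-3}$~fm$^{-1}$. The last two columns are the in-medium inverse absorption lengths of~\cite{Brazzi}, in the same units.}
\label{tab:rates}
\end{table}

The inverse lengths of~\cite{Brazzi} do not contain the relative velocity, which is roughly $0.6$. After this factor is included, their non-resonant $\rho+\omega$ term, based on the quark model of~\cite{Maiani}, is about equal to our $S$-wave limit for $\Delta=300$~MeV at $T=155$~MeV, and exceeds it at $170$~MeV. The contribution they found for a $2^{-+}$ state is more than three times what the $1^{++}$ state can give.

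One may also compare with the unitarity limit ${\cal P}\leq1$. For a stable $V$, the bounds in the table are below it by factors of $1.3$ to $3.4$. For a broad $\rho$ and broad charmed mesons, however, unitarity alone lets the energy integral start at $m_\psi+2m_\pi$. This weakens that limit by a further factor of about $24$ at $T=155$~MeV, while Eq.~(\ref{resonant}) keeps its form.

Finally we give a statement which needs no estimate of $\Delta$. Suppose only that $F\geq m_\psi$, that is, the free energy of open charm stays above the mass of the $J/\psi$ itself. Eq.~(\ref{key}) then holds with $F$ replaced by $m_\psi$. At $T=155$~MeV this means $x=5$, and Eq.~(\ref{resonant}) gives $R\leq4.45\,R_0$, or
\be
R_X\leq9.3\times10^{-4}~{\rm fm}^{-1},\qquad R_{\rho+\omega}^{S\,{\rm wave}}\leq9.4\times10^{-3}~{\rm fm}^{-1}.
\ee
Even if the gas stayed at this temperature for $10$~fm$/c$, the $X$ would remove less than $1\%$ of the $J/\psi$'s. All $S$-wave collisions with $\rho$ and $\omega$ would remove at most $9\%$. In central Au-Au collisions PHENIX observes a suppression of $70\%$ or more~\cite{PHENIX}.

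\section{Discussion and Conclusions}

We have shown that a hot medium can enhance $J/\psi$ absorption only by an amount fixed by one equilibrium quantity, the static free energy of open charm. The estimate of~\cite{Brazzi} for a $1^{++}$ state, which relied on one picture of the $X$ and one model of the gas, is replaced by Eq.~(\ref{resonant}). This inequality covers the compact and the molecular picture and every gas satisfying ({\it i})--({\it iii}). It also provides a test of approximations: a computed spectral density which violates Eq.~(\ref{key}) cannot come from a Hamiltonian of the form~(\ref{ham}) with that free energy.

The inequalities are exact under the stated assumptions. The numbers have two further sources of uncertainty. One is the error on $\eta_V$, which Table~\ref{tab:couplings} suggests is up to a factor of two. The other is the use of threshold couplings at thermal momenta of about $500$~MeV, where range corrections need not be small. A form factor which suppresses the $\psi V$ vertex leaves the bound valid. A finite range in the $D\bar D^*$ interaction changes $c(\tau)$, and we have not evaluated this effect.

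We have not bounded the whole hadronic background. Higher partial waves, strange mesons, baryons, fast $J/\psi$'s and the loss of feed-down from $\chi_c$ and $\psi'$ are outside our analysis. For pions we have limited the enhancement of the rate and not its absolute size. Within these limits, no modification of the $X(3872)$ or of its constituents by the gas makes it an important source of $J/\psi$ suppression.

\appendix

\section{The thermal rate}
\label{app:rate}

We work in a box of volume $\Omega$. Let $|i\rangle$ be the eigenstates of $H_B$, with energies $E_i$ and weights $p_i=e^{-\beta E_i}/Z_B$. Let $|n\rangle$ be the eigenstates of $H$, with energies $E_n$, and $|\bm P,a\rangle$ the doorways of momentum $\bm P$. We define
\be
\label{rhoT}
\varrho_T(E)=\frac1{d\,Z_M}\sum_{\bm P,a}e^{-\beta P^2/2M}\sum_{i,n}p_i\,|\langle n|\bm P,a,i\rangle|^2\,\delta\Big(E+\frac{P^2}{2M}+E_i-E_n\Big),
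\ee
where $Z_M=\sum_{\bm P}e^{-\beta P^2/2M}\to\Omega(MT/2\pi)^{3/2}$.

A $\psi V$ state with total momentum $\bm P$, relative momentum $\bm q$ and spin-flavor label $a$ couples to $|\bm P,a\rangle$ with amplitude $\lambda_V/\sqrt\Omega$. Its energy is $E_q+P^2/2M$, with $E_q=m_\psi+m_V+q^2/2\mu_V$. We use Boltzmann occupation numbers for $V$, and average over the momentum and the three polarizations of the $J/\psi$. The golden rule gives
\be
R=\frac{d\,Z_M}{3\,Z_{m_\psi}}\,\frac{2\pi\lambda_V^2}{\Omega}\sum_{\bm q}e^{-\beta(E_q-m_\psi)}\,\varrho_T(E_q).
\ee
For large $\Omega$ we have $(2\pi\lambda_V^2/\Omega)\sum_{\bm q}\to\int dE\,\Gamma_V(E)$, and Eq.~(\ref{rate}) follows. For a pion we use the same formula with $\Gamma_\pi$, treating the motion of the center of mass as non-relativistic with mass $M$.

\section{Proof of Eq.~(\ref{key})}
\label{app:holder}

We place $\bm R$ and $\bm r$ on finite periodic lattices, with nearest-neighbor kinetic terms, and truncate the gas to a finite-dimensional space. The inequality will contain no constant which depends on these regulators, so it survives their removal.

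Let $K_{\xi\xi'}$ be the block of $K$ which maps the spin-flavor space at $\xi'$ to that at $\xi$. Let $\hat K=K_R+\hat K_{\rm in}$ be the corresponding matrix for a single channel with the couplings of the $X$, having one state per configuration. Here $K_R$ is the kinetic energy of the center of mass. We take $y>0$, so that all off-diagonal elements of $\hat K$ are non-positive. The precise meaning of assumption ({\it i}) is
\be
\label{domination}
K_{\xi\xi}\geq\hat K_{\xi\xi},\qquad \|K_{\xi\xi'}\|\leq-\hat K_{\xi\xi'}\quad(\xi\neq\xi'),
\ee
where $\|\cdot\|$ is the operator norm. These conditions hold identically if the $X$ is the only core. They also hold in the non-resonant case, where $K$ and $\hat K$ are purely kinetic. For small $t>0$ they imply $0\leq1-tK_{\xi\xi}\leq1-t\hat K_{\xi\xi}$, and hence
\be
\label{blocks}
\|(1-tK)_{\xi\xi'}\|\leq(1-t\hat K)_{\xi\xi'}\qquad{\rm for\ all}\ \xi,\xi'.
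\ee

Take $0<\tau<\beta$; the endpoint $\tau=\beta$ follows by continuity. Consider the correlator of doorways at two positions,
\be
C(\bm R,\bm R')=\sum_{a,i}p_i\,e^{\tau E_i}\langle\bm R,a,i|e^{-\tau H}|\bm R',a,i\rangle=\frac1{Z_B}\Tr\big[Q\,e^{-\tau H}\big],
\ee
where
\be
Q=\sum_{a=1}^d|\bm R',a\rangle\langle\bm R,a|\otimes e^{-(\beta-\tau)H_B}.
\ee
With $t=\tau/N$, the Lie product formula gives
\be
\label{paths}
C(\bm R,\bm R')=\lim_{N\to\infty}\frac1{Z_B}\sum_{\xi_1,\dots,\xi_{N-1}}\Tr\Big[Q\prod_{j=1}^N(1-tK)_{\xi_{j-1}\xi_j}\,e^{-tH(\xi_j)}\Big].
\ee
The factors are ordered from left to right, and $\xi_0$ and $\xi_N$ are the doorway configurations at $\bm R$ and $\bm R'$.

The H\"older inequality for traces~\cite{Simon} states that
\be
|\Tr(O_1\cdots O_n)|\leq\prod_j\|O_j\|_{p_j}\qquad{\rm if}\quad 1\leq p_j\leq\infty,\quad\sum_j\frac1{p_j}=1,
\ee
where $\|O\|_p=(\Tr|O|^p)^{1/p}$ and $\|O\|_\infty=\|O\|$. We apply it to each term of Eq.~(\ref{paths}). We choose $p=\beta/(\beta-\tau)$ for $Q$, $p=\beta/t$ for each exponential, and $p=\infty$ for the blocks of $1-tK$. The reciprocals add up to $(\beta-\tau+Nt)/\beta=1$. The doorways are orthonormal, so by Eq.~(\ref{F})
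\be
\|Q\|_{\beta/(\beta-\tau)}=(d\,Z_B)^{1-\tau/\beta},\qquad
\|e^{-tH(\xi)}\|_{\beta/t}=\big(\Tr e^{-\beta H(\xi)}\big)^{t/\beta}\leq(d\,Z_B)^{t/\beta}e^{-tF}.
\ee
Together with Eq.~(\ref{blocks}), this bounds the modulus of each trace by $d\,Z_B\,e^{-\tau F}\prod_j(1-t\hat K)_{\xi_{j-1}\xi_j}$. The sum over paths rebuilds $(1-t\hat K)^N$, which tends to $e^{-\tau K_R}e^{-\tau\hat K_{\rm in}}$. Thus
\be
\label{pointwise}
|C(\bm R,\bm R')|\leq d\,e^{-\tau F}\,\langle\bm R|e^{-\tau K_R}|\bm R'\rangle\;c(\tau),
\ee
where $c(\tau)$ is the diagonal element of $e^{-\tau\hat K_{\rm in}}$ at the doorway. In the non-resonant case both sides are divided by the volume of a lattice cell, which gives the continuum normalization of the state $\bm r=0$.

It remains to average over the momentum. On the lattice, $P^2/2M$ in Eq.~(\ref{rhoT}) stands for the eigenvalue of $K_R$. Taking the Laplace transform and passing to position space,
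\be
\int dE\,e^{-\tau E}\varrho_T(E)=\frac1{d\,Z_M}\sum_{\bm R,\bm R'}\langle\bm R'|e^{-(\beta-\tau)K_R}|\bm R\rangle\,C(\bm R,\bm R').
\ee
The free kernel is non-negative, so we may insert Eq.~(\ref{pointwise}). The double sum becomes $\Tr e^{-\beta K_R}=Z_M$, and Eq.~(\ref{key}) follows.

\section{The vacuum propagator}
\label{app:vacuum}

In the continuum limit the linear divergence of the $D\bar D^*$ loop is absorbed in the energy of the core. The propagator of $\hat K_{\rm in}$ is then Eq.~(\ref{flatte}) with $k_1=k_2$ and $\Gamma_V=0$. Setting $E-M=-s$, with $s$ large enough,
\be
\int_0^\infty d\tau\,e^{-s\tau}c(\tau)=\frac1{s+g(\sqrt{2\mu s}-\gamma)}=\frac1{z_++z_-}\Big[\frac1{\sqrt s-z_+}-\frac1{\sqrt s+z_-}\Big].
\ee
Here $z_\pm\geq0$ are fixed by $z_--z_+=g\sqrt{2\mu}$ and $z_+z_-=g\gamma$. In particular
\be
z_++z_-\geq g\sqrt{2\mu},\qquad z_+\leq\gamma/\sqrt{2\mu}.
\ee
We write $1/(\sqrt s-z)=\int_0^\infty dl\,e^{zl}e^{-l\sqrt s}$. Its inverse Laplace transform is
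\be
\phi(z)=\int_0^\infty dl\;e^{zl}\,\frac{l\,e^{-l^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}}=\frac{\chi(z\sqrt\tau)}{\sqrt{\pi\tau}},
\ee
which is positive and increasing for all real $z$. Hence
\be
c(\tau)=\frac{\phi(z_+)-\phi(-z_-)}{z_++z_-}\leq\frac{\phi(\gamma/\sqrt{2\mu})}{g\sqrt{2\mu}},
\ee
which is Eq.~(\ref{cres}).

\section{A medium which nearly saturates the bound}
\label{app:optimal}

Keep only the $d$ channels coupled to the doorways. Take $H(\xi)=H_B+F$ for the core and for $r<r_0$, and let $H(\xi)\to+\infty$ for $r>r_0$. The free energy of Eq.~(\ref{F}) is then $F$, and the pair moves in a spherical cavity with momentum $k=\sqrt{2\mu(E-F)}$. This medium is not meant to be realistic. It shows that no substantially better bound follows from our assumptions.

In the resonant case, the outgoing radial wave $e^{ikr}=1+ikr+\dots$ is replaced by
\be
\frac{\sin k(r_0-r)}{\sin kr_0}=1-kr\cot kr_0+\dots
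\ee
Thus $ik\to-k\cot kr_0$ in the propagator. For $\gamma=0$ and $g\to\infty$ we have ${\cal D}/g=-k\cot kr_0$. The lowest pole is at $kr_0=\pi/2$, with residue
\be
\frac1{g\mu r_0}=\frac{2k}{\pi g\mu}.
\ee
We choose $r_0$ so that this pole lies at $E_*$. The other poles can only add to the rate. The factor which plays the role of the residue in Eq.~(\ref{main}) is
\be
A\sqrt{2e(E_*-F)}=\frac{k}{g\mu}\sqrt{\frac e{2\pi}},
\ee
and the ratio of the two is $\sqrt{8/\pi e}$.

In the non-resonant case the lowest level has $kr_0=\pi$ and wave function $\sin(kr)/(r\sqrt{2\pi r_0})$. Its weight at $\bm r=0$ is $k^3/2\pi^2$, while the factor in Eq.~(\ref{main}) is $(ek^2/6\pi)^{3/2}$. This gives the second entry of Eq.~(\ref{fractions}).

\section{Counting the doorways}
\label{app:mult}

A non-strange $D^{(*)}\bar D^{(*)}$ pair has $64$ states: four for the heavy spins, four for the light spins and four for flavor. In the heavy quark limit, an $S$-wave transition conserves the heavy and the light spin separately. A $\psi V$ pair therefore couples only to the nine states in which both spins equal one, and with the same strength to each. The $X$ is the isoscalar $J=1$ member of this set~\cite{Voloshin}.

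Isospin and the OZI rule make the short-distance coupling the same for $\omega$ and for the three $\rho$'s, as in~\cite{Hidalgo}. There are thus $d=9\times4=36$ doorways, each with $\eta=\eta_\omega$. In this description the small coupling of the $X$ to $J/\psi\,\rho^0$ arises from the mass differences of the charmed mesons. These are part of $H(\xi)$, so $\eta_\rho$ is not added again.

For the isovector channels, assumption ({\it i}) agrees with the fit of~\cite{Ji}, where the partner of the $X$ is only a virtual state. If some channel were somewhat more attractive than that of the $X$, one would use its value of $\gamma$ in $\chi$.

\begin{thebibliography}{99}
\bibitem{LHCbJ} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 110}, 222001 (2013); Phys. Rev. D {\bf 92}, 011102 (2015).
\bibitem{LHCb} R.~Aaij {\it et al.} (LHCb), Phys. Rev. D {\bf 102}, 092005 (2020), arXiv:2005.13419.
\bibitem{Ji} T.~Ji, X.-K.~Dong, F.-K.~Guo, C.~Hanhart and U.-G.~Mei{\ss}ner, arXiv:2502.04458.
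\bibitem{Nebbia} A.~Carducci, G.~Cianti, P.~D'Annibali, D.~Germani and A.~D.~Polosa, arXiv:2605.12274; E.~Nebbia and A.~D.~Polosa, arXiv:2612.37906.
\bibitem{Brazzi} F.~Brazzi, B.~Grinstein, F.~Piccinini, A.~D.~Polosa and C.~Sabelli, arXiv:1103.3155.
\bibitem{Fuchs} C.~Fuchs, B.~V.~Martemyanov, A.~Faessler and M.~I.~Krivoruchenko, arXiv:nucl-th/0410065.
\bibitem{Cleven} M.~Cleven, V.~K.~Magas and A.~Ramos, arXiv:1906.06116.
\bibitem{Montana} G.~Monta\~na, A.~Ramos, L.~Tolos and J.~M.~Torres-Rincon, arXiv:2211.01896.
\bibitem{Braaten} E.~Braaten, L.-P.~He, K.~Ingles and J.~Jiang, arXiv:2303.08072.
\bibitem{review} J.~M.~Torres-Rincon and G.~Monta\~na, arXiv:2604.27993.
\bibitem{Burau} G.~Burau, D.~Blaschke and Yu.~Kalinovsky, arXiv:nucl-th/0012030.
\bibitem{Ghosh} S.~Ghosh, S.~Mitra and S.~Sarkar, arXiv:1309.0161.
\bibitem{Song} T.~Song, J.~Zhao, J.~Aichelin and E.~Bratkovskaya, arXiv:2605.29479.
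\bibitem{Fu} K.~Fu, B.~Wu and R.~Rapp, arXiv:2603.04674.
\bibitem{Simon} B.~Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005), Chapter 2.
\bibitem{Jakel} C.~D.~J\"akel and F.~Robl, arXiv:1103.3608.
\bibitem{HSU} H.~Hess, R.~Schrader and D.~A.~Uhlenbrock, Duke Math. J. {\bf 44}, 893 (1977).
\bibitem{Davies} E.~B.~Davies, {\it Heat Kernels and Spectral Theory} (Cambridge University Press, 1989).
\bibitem{Lawrence} S.~Lawrence, arXiv:2408.11766.
\bibitem{Golden} S.~Golden, Phys. Rev. {\bf 137}, B1127 (1965); K.~Symanzik, J. Math. Phys. {\bf 6}, 1155 (1965); C.~J.~Thompson, J. Math. Phys. {\bf 6}, 1812 (1965).
\bibitem{Mocsy} \'A.~M\'ocsy and P.~Petreczky, arXiv:0706.2183.
\bibitem{Hanhart} C.~Hanhart, Yu.~S.~Kalashnikova, A.~E.~Kudryavtsev and A.~V.~Nefediev, Phys. Rev. D {\bf 76}, 034007 (2007).
\bibitem{Baru} V.~Baru, J.~Haidenbauer, C.~Hanhart, A.~Kudryavtsev and U.-G.~Mei{\ss}ner, Eur. Phys. J. A {\bf 23}, 523 (2005).
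\bibitem{lattice} O.~Kaczmarek, F.~Karsch, P.~Petreczky, C.~Schmidt and S.~Sharma, arXiv:2505.01734.
\bibitem{Maiani} L.~Maiani, F.~Piccinini, A.~D.~Polosa and V.~Riquer, arXiv:hep-ph/0408150.
\bibitem{PHENIX} A.~Adare {\it et al.} (PHENIX), Phys. Rev. Lett. {\bf 98}, 232301 (2007).
\bibitem{Voloshin} M.~B.~Voloshin, Phys. Lett. B {\bf 604}, 69 (2004).
\bibitem{Hidalgo} C.~Hidalgo-Duque, J.~Nieves and M.~Pav\'on Valderrama, arXiv:1210.5431.
\end{thebibliography}

\end{document}
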